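\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fM}{\mathfrak{M}}
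\newcommand{\fX}{\mathfrak{X}}

\title{Milnor's Formula in Positive and Mixed Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In characteristic zero the Milnor number of a reduced plane curve singularity equals $2\delta-r+1$. In characteristic $p$ this is only a lower bound. We prove an exact formula, whose additional terms are an Euler characteristic and Milnor numbers of functions on rational surface singularities. From it we determine the smallest Milnor number in every equisingularity class, for every $p$, by a recursion on fundamental cycles. The same minimum holds for smoothings in mixed characteristic. In particular, Milnor's formula is valid exactly when $p$ divides the multiplicity of no rupture component, as conjectured by Garc\'ia Barroso and P\l oski for branches and by Artal Bartolo and Cassou-Nogu\`es in general.
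\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

We determine what replaces Milnor's formula for a reduced plane curve singularity when the residue field has characteristic $p>0$. We give an exact expression for the Milnor number, and we compute its smallest value in every equisingularity class.\\

Let $k$ be an algebraically closed field, let $f\in k[[x,y]]$ be a reduced non-unit, and let $R=k[[x,y]]/\langle f\rangle$. Consider the two numbers
\begin{equation*}
\mu(f)=\dim_k\frac{k[[x,y]]}{\langle f_x,f_y\rangle},\qquad \mu(R)=2\delta(R)-r(R)+1,
\end{equation*}
where $\delta(R)$ is the colength of $R$ in its normalization and $r(R)$ is the number of branches. Milnor~\cite{Mil} proved that they agree over $\mathbb{C}$. The second number also makes sense for curves which are not planar, where it is the Milnor number of Buchweitz and Greuel~\cite{BG}. It was studied in characteristic $p$ in~\cite{GP22}, and Svoray~\cite{Svo} extended it to one dimensional local rings of any characteristic and related it to the semigroup of values $\nu(R)$. In characteristic $p$ the first number is not determined by $R$, and it can be infinite. Deligne~\cite{Del} proved that $\mu(f)\geq\mu(R)$, the difference being the number of wild vanishing cycles (see also~\cite{MW}).\\

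This leaves two questions: when does the difference vanish, and what is it otherwise? The first has received much attention. Equality holds under Newton non-degeneracy conditions~\cite{BGM,GN}, and when $p$ is large with respect to $f$~\cite{Ngu,GP18}. For irreducible $f$, Garc\'ia Barroso and P\l oski~\cite{GP16} conjectured that it holds if and only if $p$ divides no minimal generator of the semigroup of values, and they proved this under a lower bound on $p$. Hefez, Rodrigues and Salom\~ao~\cite{HRS18} proved the ``if'' part for all $p$. Artal Bartolo and Cassou-Nogu\`es~\cite{AC} extended the conjecture to reduced curves, in the language of Newton trees, and proved some cases. For the second question we know of no general answer, even a conjectural one.\\

Our answer is in terms of the dual graph $G$ of the minimal embedded resolution of $f$, weighted by the multiplicities of $f$. Knowing $G$ is equivalent to knowing $\nu(R)$ up to a permutation of the coordinates~\cite{Wal,Cam}, and curves with the same $G$ are called equisingular. We call a component of the total transform \emph{wild} if $p$ divides its multiplicity, and \emph{tame} otherwise. A \emph{core} is a maximal connected union of wild components that meet no tame component. Contracting the cores gives a surface with rational singularities. The exceptional points of this surface which lie on no tame component are the \emph{wild points}. They form an affine curve, whose Euler characteristic we denote by $-\epsilon(G)$. At a wild point $q$ one can write $f=g^pu_q$ with $u_q$ a unit, and $u_q$ has a Milnor number $\mu(u_q)$. Finally, a core $A$ has its own graph $G_A$, whose multiplicities are the coefficients of the fundamental cycle of $A$. This is the graph of a general hyperplane section of the contracted singularity, a curve which is usually not planar. Writing $\mu(G)$ for the value of $2\delta-r+1$ on curves with graph $G$, we define recursively
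\begin{equation*}
\mu_p(G)=\mu(G)+\epsilon(G)+\sum_{A\text{ core of }G}\mu_p(G_A),
\end{equation*}
and we put $\mu_p(R)=\mu_p(G)$. This integer depends only on $p$ and $\nu(R)$. Some values are listed in Table~\ref{tab:values}.

\begin{theoremA}
Assume that $k$ has characteristic $p>0$.
\begin{enumerate}
\item (Theorem~\ref{thm:exact}) For every reduced $f$ we have
\begin{equation*}
\mu(f)=2\delta(R)-r(R)+1+\epsilon(G)+\sum_{q\text{ wild point}}\mu(u_q).
\end{equation*}
\item (Theorems~\ref{thm:bound} and~\ref{thm:sharp}) We have $\mu(f)\geq\mu_p(R)$, and there is some $f'\in k[[x,y]]$ equisingular to $f$ with $\mu(f')=\mu_p(R)$. Thus $\mu_p(R)$ is the smallest Milnor number in the equisingularity class of $R$.
\end{enumerate}
\end{theoremA}

We prove both statements for reduced curves cut out by a function on any rational surface singularity. This generality is needed for the recursion, even if one only cares about plane curves. The second theorem gives the two conjectures above, and extends the results to mixed characteristic. A \emph{rupture component} is an exceptional curve that meets at least three other components of the total transform.

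\begin{theoremB}
Assume that $k$ has characteristic $p>0$.
\begin{enumerate}
\item (Theorem~\ref{thm:tame}, Corollary~\ref{cor:branch}) We have $\mu(f)=2\delta(R)-r(R)+1$ if and only if all rupture components of $G$ are tame. For irreducible $f$ this says that $p$ divides no minimal generator of the semigroup of values.
\item (Theorem~\ref{thm:mixed}) Let $\Lambda$ be a complete DVR with residue field $k$. For a lift $F\in\Lambda[[x,y]]$ of $f$, let $\mu(F)$ be the colength of $\langle F,F_x,F_y\rangle$. The minimum of $\mu(F)$ over all lifts of all curves equisingular to $R$ is $\mu_p(R)$. If $\Lambda[[x,y]]/\langle F\rangle$ is regular, then $\mu(F)=\mu(R)$ if and only if all rupture components of $G$ are tame.
\end{enumerate}
\end{theoremB}

\begin{table}[!htbp]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|l|}
\hline
Class of $R$ & $\mu(R)$ & $\mu_p(R)$, when it differs from $\mu(R)$\\ \hline\hline
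$A_n$, $n\geq2$ & $n$ & $n+1$ if $p\mid n+1$;\quad $n+2$ if $p=2$ and $n$ is even\\ \hline
$D_n$, $n\geq4$ & $n$ & $n+1$ if $p\mid n-1$\\ \hline
$E_6$ & $6$ & $7$ if $p=2$;\quad $9$ if $p=3$\\ \hline
$E_7$ & $7$ & $9$ if $p=3$\\ \hline
$E_8$ & $8$ & $10$ if $p=3$ or $p=5$\\ \hline
ordinary $m$-fold point, $m\geq3$ & $(m-1)^2$ & $m^2-m-1$ if $p\mid m$\\ \hline
$\lceil4,6,15\rfloor$ & $18$ & $24$ if $p=2$;\quad $20$ if $p=3$;\quad $19$ if $p=5$\\ \hline
\end{tabular}
\caption{The smallest Milnor number in some equisingularity classes.}\label{tab:values}
\end{table}

The closest earlier work comes from arithmetic geometry. T.~Saito~\cite{Sai} characterized tame monodromy on the vanishing cycles of a relative curve by the multiplicities of a normal crossing model, and Stix~\cite{Sti} interpreted this criterion in terms of log smoothness. The equality criteria in Theorem~B can also be obtained by combining Saito's criterion with Deligne's formula, a route which seems not to have been noticed in the literature on the conjectures. Saito's criterion decides only whether the difference vanishes. The main new results here are the exact formula and the value of the minimum.

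Measuring wild ramification by a localized Chern class of logarithmic differentials is the method of Kato and Saito~\cite{KS}, and functions on surfaces were studied modulo $p$-th powers by Giraud~\cite{Gir}. Our construction of extremal curves is a formal version of plumbing. We use only coherent cohomology, so we also obtain a proof of Deligne's inequality that avoids \'etale cohomology.\\

In Section~\ref{sec:milnor} we define the Milnor number of a function on a rational surface singularity. Section~\ref{sec:formula} proves the exact formula and the lower bound, and Section~\ref{sec:sharp} shows that the bound is attained. Sections~\ref{sec:tame} and~\ref{sec:mixed} prove Theorem~B.\\

\noindent\textbf{Notations}: From now on $k$ is algebraically closed of characteristic $p>0$. We write $\langle\cdots\rangle$ for ideals and, as in~\cite{Svo}, $\lceil\cdots\rfloor$ for the semigroup with given generators. For an ideal $I$ we denote by $\overline{I}$ its integral closure and by $e(I)$ its Hilbert--Samuel multiplicity. ``Almost all'' means all but finitely many.

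\section{The Milnor Number $\mu(f)$ on a Rational Singularity}\label{sec:milnor}

In this section $(S,\fm)$ is a \emph{rational singularity}. By this we mean a two dimensional complete normal local $k$-algebra with residue field $k$, such that $H^1(X,\cO_X)=0$ for a resolution $X\to\Spec S$. We allow $S$ to be regular, and then $X$ may be $\Spec S$.

\begin{notation}
Let $X$ be a resolution of $S$.
\begin{enumerate}
\item $E=\sum_vE_v$ is the reduced exceptional divisor, and $\rho(X)$ is its number of components.
\item A \emph{curvette} is an irreducible non-exceptional curve which meets $E$ in one smooth point of $E$, transversally. Since $S$ is complete, there is one through every smooth point of $E$.
\item $\Omega_X$ is the sheaf of K\"ahler differentials over $k$, and $K_X$ is the class of $\Omega_X^2=\det\Omega_X$. Since Frobenius is finite on $X$, the sheaf $\Omega_X$ is coherent and is compatible with completion. At a closed point it is free on the differentials of two regular parameters.
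\end{enumerate}
\end{notation}

We use the following results of Artin~\cite{Art} and Lipman~\cite[Sections 1, 12 and 27]{Lip}.

\begin{proposition}\label{prop:rational}
Assume that $E\neq0$.
\begin{enumerate}
\item $E$ is a normal crossing tree of projective lines with negative definite intersection matrix, and $\chi(\cO_H)\geq1$ for every exceptional divisor $H>0$. Any normal surface singularity resolved by such a tree with the same intersection matrix is rational.
\item A line bundle of non-negative degree on every $E_v$ has vanishing $H^1$. A line bundle of degree zero on every $E_v$ is trivial.
\item Any set of exceptional curves can be contracted by a morphism $X\to Y$, where $Y$ is normal and projective over $S$. The completed local rings of $Y$ at closed points are rational singularities.
\item Let $Z$ be the fundamental cycle, that is, the smallest exceptional divisor $Z>0$ with $Z\cdot E_v\leq0$ for all $v$. Then $\fm\cO_X=\cO_X(-Z)$ and $\chi(\cO_Z)=1$, and $S$ has multiplicity $-Z^2$.
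\end{enumerate}
\end{proposition}

\begin{definition}
Let $\cE$ be a vector bundle of rank two on $X$, and let $\sigma$ be a section with no zeros outside the closed fiber. The Koszul complex
\begin{equation*}
\cO_X\xrightarrow{\ \sigma\ }\cE\xrightarrow{\ \sigma\wedge\ }\det\cE,
\end{equation*}
placed in degrees $0,1,2$, has finite dimensional hypercohomology. We denote its Euler characteristic by $c(\cE,\sigma)$.
\end{definition}

\begin{lemma}\label{lem:rules}
Let $\cE$ and $\sigma$ be as above.
\begin{enumerate}
\item Let $\cE'\subset\cE$ be a subsheaf containing $\sigma$, such that $\mathcal{Q}=\cE/\cE'$ is a line bundle on a regular irreducible curve $B$. If $B$ is exceptional, then
\begin{equation*}
c(\cE,\sigma)-c(\cE',\sigma)=\deg(\det\cE|_B)-\deg\mathcal{Q}.
\end{equation*}
Otherwise this difference is the length of the cokernel of $\sigma\wedge\colon\mathcal{Q}\to\det\cE|_B$.
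\item If $H\geq0$ is exceptional, then $c(\cE(H),\sigma)=c(\cE,\sigma)+\det\cE\cdot H+H^2$.
\item If $\cE=\Omega_X$ and $\beta\colon X'\to X$ is the blow up of a closed point, then $c(\Omega_{X'},\beta^*\sigma)=c(\Omega_X,\sigma)+1$.
\item Let $\cE=\Omega_X(\log D')$, where $D'+E_v$ is a reduced simple normal crossing divisor. Then
\begin{equation*}
c(\Omega_X(\log(D'+E_v)),\sigma)=c(\Omega_X(\log D'),\sigma)+D'\cdot E_v-2.
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
In the first item $\cE'$ is a vector bundle with determinant $(\det\cE)(-B)$. The quotient of the two Koszul complexes is $\mathcal{Q}\to\det\cE|_B$, in degrees $1$ and $2$. If $B$ is exceptional we apply Riemann--Roch. Otherwise the quotient is exact at the generic point of $B$, so this map is injective.

In the second item the quotient has terms $\cE(H)|_H$ and $(\det\cE)(2H)|_{2H}$ in degrees $1$ and $2$. Their Euler characteristics are $2\chi(\cO_H)+\det\cE\cdot H+2H^2$ and $2\chi(\cO_H)+2\det\cE\cdot H+3H^2$.

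For the third item, $c(\beta^*\Omega_X,\beta^*\sigma)=c(\Omega_X,\sigma)$ by the projection formula. If $B$ is the new curve, then $\Omega_{X'}/\beta^*\Omega_X=\Omega_B$ has degree $-2$ and $K_{X'}\cdot B=-1$, so the first item applies. The fourth item is the first with $\mathcal{Q}=\cO_{E_v}$, given by the residue, since $(K_X+D'+E_v)\cdot E_v=D'\cdot E_v-2$.
\end{proof}

\begin{definition}\label{def:mu}
Let $f\in S$. If $df$ has no zeros on the punctured spectrum of $S$, we put
\begin{equation*}
\mu(f)=c(\Omega_X,df)-\rho(X).
\end{equation*}
Otherwise we put $\mu(f)=\infty$.
\end{definition}

\begin{remark}
Any two resolutions are related by blow ups of points, so $\mu(f)$ does not depend on $X$, by the third item of Lemma~\ref{lem:rules}. For $S=k[[x,y]]$, taking $X=\Spec S$ shows that $\mu(f)$ is the usual Milnor number. Adding a constant to $f$, or multiplying $f$ by the $p$-th power of a unit, does not change $\mu(f)$.
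\end{remark}

\begin{lemma}\label{lem:semicont}
Assume that $\mu(f)<\infty$.
\begin{enumerate}
\item There is some $M$ such that $\mu(f')=\mu(f)$ whenever $f'-f\in\fm^M$.
\item For every $g\in S$ we have $\mu(f+ag)\leq\mu(f)$ for almost all $a\in k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=H^0(X,\Omega_X^2)$, and let $L_f=df\wedge H^0(X,\Omega_X)\subset L$. The module $L/L_f$ has finite length exactly when $\mu(f)<\infty$. In that case the complex $S\to H^0(X,\Omega_X)\to L$ is exact at its first two terms. Indeed, a form killed by $df\wedge$ is a multiple of $df$ by a function which is regular on the punctured spectrum, and this function lies in $S$ by normality. The groups $H^1(X,\Omega_X^i)$ have finite length and do not involve $f$, and the higher cohomology vanishes. The hypercohomology spectral sequence therefore shows that $\mu(f)-\length(L/L_f)$ is independent of $f$.

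Let $\ell=\length(L/L_f)$, so that $\fm^{\ell+1}L\subset\fm L_f$. If $f'-f\in\fm^{\ell+2}$, then $L_{f'}+\fm^{\ell+1}L=L_f$, and so $L_{f'}=L_f$ by Nakayama's lemma. For the second item put $Q_a=L/L_{f+ag}$. By semicontinuity of the rank of a matrix, $Q_a/\fm^{\ell+1}Q_a$ has length at most $\ell$ for almost all $a$. For these $a$ we get $\fm^\ell Q_a=\fm^{\ell+1}Q_a$. Hence $\fm^\ell Q_a=0$, and $\length(Q_a)\leq\ell$.
\end{proof}

\section{The Exact Formula and the Invariant $\mu_p$}\label{sec:formula}

A \emph{pair} $(S,f)$ consists of a rational singularity $S$ and an element $0\neq f\in\fm$ such that $R=S/\langle f\rangle$ is reduced. A resolution $X$ is \emph{good} if $E\neq0$ and
\begin{equation*}
\Div(f)=N+C,\qquad N=\sum_vN_vE_v,
\end{equation*}
where $C$ is a sum of disjoint curvettes. We fix a pair and a good resolution, and we put $D=E+C$.

The \emph{graph} $G$ has a vertex for each component of $D$ and an edge for each point where two components meet. The vertex $v$ is weighted by the multiplicity $N_v$ of $f$, which is $1$ for the components of $C$. We write $d_v$ for its valency. Since $\Div(f)\cdot E_v=0$, every exceptional vertex satisfies
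\begin{equation}\label{eq:balance}
\sum_{w\text{ adjacent to }v}N_w=-N_vE_v^2.
\end{equation}
In particular, $G$ determines the intersection matrix of $E$. The following computation is classical.

\begin{lemma}\label{lem:muG}
The number $\mu(R)=2\delta(R)-r(R)+1$ equals
\begin{equation*}
\mu(G):=1+\sum_{v\text{ exceptional}}N_v(d_v-2)=1+(K_X+D)\cdot N.
\end{equation*}
It is non-negative, and if it is zero then $R$ and $S$ are regular.
\end{lemma}

\begin{proof}
The ring $H^0(\cO_C)$ is the normalization of $R$, and $\cO_X(-C)\cong\cO_X(N)$. As $H^1(\cO_X)=0$ and $H^0(\cO_X(N))=S$, we get
\begin{equation*}
\delta(R)=h^1(\cO_X(N))=-\chi(\cO_N(N))=\tfrac12(K_X\cdot N-N^2).
\end{equation*}
The formula follows, because $E\cdot N=-E\cdot C=-r(R)$ and $C\cdot N=-N^2$. Since $\delta(R)\geq r(R)-1$, we have $\mu(R)\geq\delta(R)$, which gives the last statement.
\end{proof}

\begin{definition}\label{def:cores}
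A vertex $v$ is \emph{wild} if $p\mid N_v$, and \emph{tame} otherwise. For a wild vertex $v$, let $\tau_v$ be the number of its tame neighbors. By~\eqref{eq:balance} we have $\tau_v\neq1$.
\begin{enumerate}
\item A \emph{rim vertex} is a wild vertex with $\tau_v\geq2$.
\item A \emph{core} is a connected component of the subgraph formed by the wild vertices with $\tau_v=0$. We denote by $b_A$ the number of neighbors of a core $A$. They are all rim vertices, and $b_A\geq1$ because $G$ is connected and has tame vertices.
\item We put
\begin{equation*}
\epsilon(G)=\sum_{v\text{ rim}}(\tau_v-2)+\#\{\text{edges joining two rim vertices}\}+\sum_{A\text{ core}}(b_A-1).
\end{equation*}
All of its terms are non-negative.
\item Let $Z_A$ be the fundamental cycle of a core $A$. The graph $G_A$ is obtained from $A$ by weighting its vertices with the coefficients of $Z_A$, and attaching to each $v\in A$ exactly $-Z_A\cdot E_v$ non-exceptional vertices of weight $1$.
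\end{enumerate}
\end{definition}

\begin{notation}\label{not:wild}
Let $D^{\mathrm{t}}$ be the sum of the tame components of $D$, and let $W=E\setminus D^{\mathrm{t}}$. Let $\psi\colon X\to Y$ be the contraction of the cores. The closed points of $\psi(W)$ are the \emph{wild points}. For a wild point $q$ we put $S_q=\hat{\cO}_{Y,q}$ and $X_q=X\times_Y\Spec S_q$, which is a resolution of $S_q$. The curve $\psi(W)$ has Euler characteristic $-\epsilon(G)$.
\end{notation}

\begin{lemma}\label{lem:cores}
\begin{enumerate}
\item At every wild point $q$ we have $f=g^pu_q$, with $g\in S_q$ and $u_q\in S_q^\times$. The unit $u_q$ is unique up to the $p$-th power of a unit.
\item If $q$ is the image of a core $A$, then there is a pair $(S_q,\phi)$ for which $X_q$ is a good resolution with graph $G_A$.
\item If $v$ is a neighbor of a core $A$, then $Z_A\cdot E_v=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
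On $X_q$ the divisor of $f$ is $pH$ for some effective divisor $H$. This $H$ has degree zero on the exceptional curves of $X_q$, so $H=\Div(g)$ by Proposition~\ref{prop:rational}. (If $X_q$ has no exceptional curves, then $S_q$ is regular and this is clear.) This proves the first item. For the second, add to $Z_A$ disjoint curvettes, $-Z_A\cdot E_v$ of them on each $E_v$. The sum has degree zero on every curve of $A$, so it is the divisor of some $\phi$. For the third item we have $Z_A\cdot E_v\geq1$, while $1\leq\chi(\cO_{Z_A+E_v})=2-Z_A\cdot E_v$.
\end{proof}

\begin{theorem}\label{thm:exact}
We have $\mu(u_q)=0$ for almost all wild points $q$, and
\begin{equation*}
\mu(f)=\mu(R)+\epsilon(G)+\sum_{q\text{ wild point}}\mu(u_q).
\end{equation*}
In particular, one side is infinite if and only if the other is.
\end{theorem}

\begin{proof}
Let $\omega=df/f$. Since $p$-th powers have zero differential, $\omega$ is a section of $\Omega_X(\log D^{\mathrm{t}})$, and $\omega=du_q/u_q$ on $X_q$. Its residues along the components of $D^{\mathrm{t}}$ are nonzero constants, so it has no zeros on $D^{\mathrm{t}}$. Hence a curve in its zero locus either belongs to a core or is non-exceptional. Near a point of $C\cap E_v$ there are regular parameters with $f=x^{N_v}y$, so $df$ does not vanish along $C$. The non-exceptional curves on which $\omega$ vanishes are therefore exactly those on which $df$ vanishes, and each of them passes through a wild point. This shows that $\mu(u_q)=0$ for almost all $q$, and that $\mu(f)=\infty$ if and only if some $\mu(u_q)=\infty$. From now on all these numbers are finite.\\

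First we pass from $df$ to $\omega$. Add the components of $E$ one at a time, using the fourth item of Lemma~\ref{lem:rules}. Since $E$ is a tree, we get
\begin{equation*}
c(\Omega_X(\log E),df)=c(\Omega_X,df)+(\rho(X)-1)-2\rho(X)=\mu(f)-1.
\end{equation*}
The section $df$ lies in the subsheaf $\Omega_X(\log D)(-C)\subset\Omega_X(\log E)$. In the parameters above the quotient is the line bundle on $C$ generated by $dx/x$, and $df\wedge dx/x=x^{N_v}\,dy\wedge dx/x$. By the first item of Lemma~\ref{lem:rules},
\begin{equation*}
c(\Omega_X(\log E),df)=c(\Omega_X(\log D)(-C),df)+N\cdot C.
\end{equation*}
Multiplication by $f$ is an isomorphism $\Omega_X(\log D)(N)\to\Omega_X(\log D)(-C)$ which sends $\omega$ to $df$. By the second item of Lemma~\ref{lem:rules},
\begin{equation*}
c(\Omega_X(\log D)(-C),df)=c(\Omega_X(\log D),\omega)+(K_X+D)\cdot N+N^2.
\end{equation*}
As $N^2+N\cdot C=0$, Lemma~\ref{lem:muG} gives
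\begin{equation}\label{eq:log}
\mu(f)=\mu(R)+c(\Omega_X(\log D),\omega).
\end{equation}

Next we remove the wild components from the boundary. The fourth item of Lemma~\ref{lem:rules} gives
\begin{equation*}
c(\Omega_X(\log D),\omega)=c(\Omega_X(\log D^{\mathrm{t}}),\omega)+\sum_{v\text{ wild}}(\tau_v-2)+\#\{\text{edges joining two wild vertices}\}.
\end{equation*}
Consider the Koszul complex of $\omega$ as a section of $\Omega_X(\log D^{\mathrm{t}})$. Its derived direct image on $Y$ is supported at finitely many wild points. By flat base change to the rings $S_q$,
\begin{equation*}
c(\Omega_X(\log D^{\mathrm{t}}),\omega)=\sum_qc(\Omega_{X_q},du_q)=\sum_q\mu(u_q)+\sum_{A\text{ core}}|A|,
\end{equation*}
where $|A|$ is the number of vertices of $A$. There are $|A|-1+b_A$ edges with an end in $A$. So, apart from $\mu(u_q)$, the core $A$ contributes $|A|-2|A|+(|A|-1+b_A)=b_A-1$ to the last two displays. Hence $c(\Omega_X(\log D),\omega)=\epsilon(G)+\sum_q\mu(u_q)$, and the result follows from~\eqref{eq:log}.
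\end{proof}

\begin{example}
Let $p=3$ and $f=y^2+x^3+x^n$, where $n\geq4$ and $3\nmid n$. This is a cusp with $\mu(f)=n-1$. The exceptional multiplicities are $2,3,6$, the curve of multiplicity $3$ is the only core, and $\epsilon(G)=0$. The core contracts to the cone $ab=c^2$, where $a=x$, $b=y^2/x^3$ and $c=y/x$. There $u_q=1+b+a^{n-3}$. The theorem reads $n-1=2+0+(n-3)$, and $n-3$ is the value of $2\delta-r+1$ for the curve $u_q=1$, which is $c^2+a^{n-2}=0$.
\end{example}

\begin{definition}\label{def:mup}
For the graph $G$ of a good resolution of a pair, we define
\begin{equation*}
\mu_p(G)=\mu(G)+\epsilon(G)+\sum_{A\text{ core}}\mu_p(G_A).
\end{equation*}
\end{definition}

By Lemma~\ref{lem:cores} each $G_A$ is again such a graph. It has fewer exceptional vertices than $G$, so the recursion ends. By induction, $\mu_p(G)\geq\mu(G)\geq0$.

\begin{theorem}\label{thm:bound}
We have $\mu(f)\geq\mu_p(G)$. Equality holds if and only if $\mu(u_q)=\mu_p(G_A)$ when $q$ is the image of a core $A$, and $du_q$ does not vanish at $q$ for every other wild point $q$.
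\end{theorem}

\begin{proof}
We use induction on the number of exceptional vertices. If $q$ is not the image of a core, then $S_q$ is regular. So $\mu(u_q)\geq0$, with equality exactly when $du_q$ does not vanish at $q$. By Theorem~\ref{thm:exact} it remains to show that $\mu(u_q)\geq\mu_p(G_A)$ when $q$ is the image of $A$. We may assume that $\mu(u_q)$ is finite.

Let $\phi$ be as in Lemma~\ref{lem:cores}, and put $\phi_a=u_q-u_q(q)+a\phi$ for $a\in k$. By Proposition~\ref{prop:rational}, both $\phi$ and $\phi_a$ are sections of $\cO(-Z_A)$ on $X_q$. The restriction of the section $\phi$ to the reduced exceptional curve has only simple zeros, none of them at a node. This is an open condition, so it holds for $\phi_a$ for almost all $a$. For these $a$ the resolution $X_q$ is good for $(S_q,\phi_a)$, with graph $G_A$. Lemma~\ref{lem:semicont} and the induction hypothesis now give $\mu(u_q)\geq\mu(\phi_a)\geq\mu_p(G_A)$ for almost all $a$.
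\end{proof}

\begin{remark}
If $\mu(f)<\infty$ and $R$ is singular, then $\mu(u_q)<\mu(f)$ for all $q$, and Theorem~\ref{thm:exact} applies again to the pairs $(S_q,u_q-u_q(q))$. After finitely many steps, $\mu(f)$ is written as a sum of terms $2\delta-r+1+\epsilon$, each of which is read off the graph of a reduced curve.
\end{remark}

\section{Curves with Minimal Milnor Number}\label{sec:sharp}

We now show that the bound of Theorem~\ref{thm:bound} is attained for every graph. We have to control both the singularities $S_q$ and the units $u_q$, and we do so by gluing formal neighborhoods of curves.

\begin{definition}
A \emph{formal surface} is a Noetherian formal scheme $\fX$ over $k$ whose reduced subscheme $E$ is a nodal tree of projective lines, and which is locally the completion of a regular two dimensional scheme along a simple normal crossing divisor.
\end{definition}

The components $E_v$ are Cartier divisors on $\fX$, so they have an intersection matrix. Let $V\subsetneq E_v$ be a nonempty open set containing no node of $E$. Then $V$ is open in an affine line with coordinate $t$, and its Picard group is trivial, so the ideal of $V$ in $\fX|_V$ is principal. Any generator $z$ of this ideal and any lift of $t$ give an isomorphism
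\begin{equation}\label{eq:chart}
H^0(V,\cO_\fX)\cong\cO(V)[[z]].
\end{equation}

\begin{lemma}\label{lem:algebraize}
Let $\fX$ be a formal surface with the same intersection matrix as a resolution of a rational singularity. Then $S=H^0(\fX,\cO_\fX)$ is a rational singularity, and $\fX$ is the completion of a resolution of $S$ along its exceptional divisor.
\end{lemma}

\begin{proof}
Choose a divisor $H>0$ supported on $E$ with $H\cdot E_v<0$ for all $v$. Then $\cO_H(-H)$ is ample on the projective curve $H$. Choose $n$ such that $\cO_H(-nH)$ is generated by two sections and $H^1(\cO_H(-mH))=0$ for all $m\geq n$. The two sections lift to functions on $\fX$ which generate the ideal of definition $\cO_\fX(-nH)$. They make $\fX$ proper over $\operatorname{Spf}k[[g_1,g_2]]$. By Grothendieck's algebraization theorem~\cite[Th\'eor\`eme 5.4.5]{EGA}, $\fX$ is the completion of a projective $k[[g_1,g_2]]$-scheme $X$, which is connected and regular of dimension two.

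Thus $S=H^0(X,\cO_X)$ is a complete normal local domain, finite over $k[[g_1,g_2]]$, and it is not a field. It is not a DVR either: the divisor of a uniformizer would be supported on $E$ and have self-intersection zero. So $\dim S=2$, and $X$ is a resolution of $S$. By Proposition~\ref{prop:rational}, $S$ is rational.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $G$ be the graph of a good resolution of a pair. Then there is a pair $(S',f')$ with a good resolution whose graph is $G$, such that $\mu(f')=\mu_p(G)$. If $G$ is the graph of a plane curve, then $S'\cong k[[x,y]]$.
\end{theorem}

\begin{proof}
The last statement holds because the multiplicity $-Z^2$ of $S'$ is determined by $G$. For the rest we use induction on the number of exceptional vertices. For each core $A$ choose a pair $(S_A,\phi_A)$ with graph $G_A$ and $\mu(\phi_A)=\mu_p(G_A)$, and let $\fX_A$ be the completion of its good resolution along the exceptional divisor. For each exceptional vertex $v$ outside the cores, let $\fX_v$ be the completion of the total space of $\cO_{\mathbb{P}^1}(E_v^2)$ along its zero section $E_v$. We call these formal surfaces the \emph{pieces}.\\

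\emph{Step 1: gluing the pieces.} For each exceptional vertex $v$ and each neighbor $w$ which is not in the same piece, we mark a point $P_{vw}\in E_v$. The marked points are distinct, and on $\fX_A$ they are smooth points of the support of $\Div(\phi_A)$. On a rim curve $E_v$ we choose them as follows. First choose the $P_{vw}$ with $w$ tame. By~\eqref{eq:balance} there is a rational function $h_v$ on $E_v$ whose divisor is supported at these points, with order congruent to $N_w$ modulo $p$ at $P_{vw}$. It is not a $p$-th power, so $dh_v\neq0$. Then choose the $P_{vw}$ with $w$ wild among the points where $h_v$ is a unit and $dh_v$ does not vanish.

Let $v$ and $w$ be adjacent exceptional vertices in different pieces. Choose small affine neighborhoods $V\ni P_{vw}$ and $V'\ni P_{wv}$ containing no node and no other marked point. Choose isomorphisms~\eqref{eq:chart} for them, with generators $z$ and $z'$, and functions $s\in\cO(V)$ and $s'\in\cO(V')$ which generate the ideals of the two marked points. If $v$ lies in a core $A$, then $w$ is a rim vertex, and we take
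\begin{equation*}
z=\phi_A,\qquad s'=\frac{h_w}{h_w(P_{wv})}-1.
\end{equation*}
This is allowed, because the coefficient of $E_v$ in $Z_A$ is $Z_A\cdot E_w=1$ by Lemma~\ref{lem:cores}.

Remove $P_{vw}$ and $P_{wv}$ from their pieces, and glue in the completion of $V\times V'$ along $ss'=0$. The gluing is given by $z=s'$ over $V\setminus\{P_{vw}\}$, and by $z'=s$ over $V'\setminus\{P_{wv}\}$. Doing this for all such edges gives a formal surface $\fX$, whose completion along the curve of each piece is that piece. So $\fX$ has the intersection matrix of $G$, and by Lemma~\ref{lem:algebraize} it comes from a resolution $X$ of a rational singularity $S$.

Let $C$ be a sum of curvettes, one through each marked point $P_{vw}$ with $w$ non-exceptional. By~\eqref{eq:balance} and Proposition~\ref{prop:rational} there is some $f\in S$ with $\Div(f)=N+C$. The pair $(S,f)$ has graph $G$, and we use Notation~\ref{not:wild} for it. On a rim curve $E_v$, the pullback of $df/f$ and the form $dh_v/h_v$ have the same simple poles and the same residues. As $E_v\cong\mathbb{P}^1$, they are equal. Thus at every wild point $q$ of $\psi(E_v)$ we have
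\begin{equation}\label{eq:restriction}
\frac{du_q}{u_q}\Big|_{E_v}=\frac{dh_v}{h_v}.
\end{equation}
Let $\Sigma$ be the finite set of wild points consisting of the images of the cores and the zeros of the forms $dh_v$. By~\eqref{eq:restriction}, $\mu(u_q)=0$ for every wild point $q\notin\Sigma$.\\

\emph{Step 2: local corrections.} Let $\mathcal{I}=\psi_*\cO_X(-E)\subset\cO_Y$. We claim that for each $q\in\Sigma$ there is some $\theta_q\in1+\mathcal{I}S_q$ such that
\begin{equation}\label{eq:target}
\mu(\theta_qu_q)=\begin{cases}\mu_p(G_A)&\text{if $q$ is the image of a core $A$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
In the second case $q$ is a smooth point of $E$, by the choice of the marked points. If $z$ is a local equation of $E$, then $\theta_q=1$ or $\theta_q=1+z$ works.

Now let $q$ be the image of $A$. By the theorem on formal functions, $S_q=S_A$. We have $H^1(X,\cO_X(-E))=0$, since $S\to H^0(\cO_E)=k$ is surjective and $H^1(\cO_X)=0$. Coherent sheaves on $Y$ have no $H^2$, so the Leray spectral sequence gives $R^1\psi_*\cO_X(-E)=0$. Hence $\cO_Y/\mathcal{I}=\psi_*\cO_E$. It follows that $S_q/\mathcal{I}S_q$ is the ring of all tuples of power series, one on each neighbor $E_w$ of $A$, which have equal constant terms.

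By construction, $1+\phi_A$ restricts on $E_w$ to a constant multiple of $h_w$. By~\eqref{eq:restriction}, the restriction of $(1+\phi_A)/u_q$ to $E_w$ has zero differential, so it is a $p$-th power. The $p$-th roots have equal constant terms, and therefore they come from a unit $\lambda\in S_q$. Then $\theta_q=(1+\phi_A)/(\lambda^pu_q)$ lies in $1+\mathcal{I}S_q$, and $\mu(\theta_qu_q)=\mu(\phi_A)$. This proves the claim.

The curve $\psi(W)$ has no complete component, so it is affine. Apply the Chinese remainder theorem to $\mathcal{I}$ on the formal completion of $Y$ over $\psi(W)$, and pull back by $\psi$. We obtain some $\theta\in H^0(W,\cO_\fX)$ which restricts to $1$ on $W$ and agrees with each $\theta_q$ to a prescribed high order. By Lemma~\ref{lem:semicont}, we may assume that~\eqref{eq:target} holds with $\theta$ in place of $\theta_q$.\\

\emph{Step 3: regluing.} Let $U_1$ be $W$ minus the points where two rim curves meet, and let $U_2=E\setminus\psi^{-1}(\Sigma)$. These two open sets cover $E$. Their intersection is a disjoint union of open sets $V_v\subsetneq E_v$, one for each rim vertex $v$. The set $V_v$ meets no other component of $D$, and $dh_v$ has no zeros on it.

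In a chart~\eqref{eq:chart} for $V_v$ we have $f=z^{N_v}u(t,z)$ with $u$ a unit. Since $p\mid N_v$, equation~\eqref{eq:restriction} shows that $\partial u/\partial t$ is also a unit. As $\theta\equiv1$ modulo $z$, Hensel's lemma gives some $\eta\in z\cO(V_v)[[z]]$ with
\begin{equation*}
u(t+\eta,z)=\theta\, u(t,z).
\end{equation*}
The automorphism $t\mapsto t+\eta$, $z\mapsto z$ of $\cO(V_v)[[z]]$ is the identity modulo $z$, and it sends $f$ to $\theta f$. Use these automorphisms to glue $\fX|_{U_1}$ to $\fX|_{U_2}$. We get a formal surface $\fX'$, on which $\theta f$ over $U_1$ and $f$ over $U_2$ define a global function $f'$.

The divisor of $f'$ has the same multiplicities and the same local form as that of $f$. By~\eqref{eq:balance} the intersection matrix is unchanged, so Lemma~\ref{lem:algebraize} gives a pair $(S',f')$ with graph $G$. Its units at the wild points are $\theta u_q$ for $q\in\Sigma$, and $u_q$ for $q\notin\Sigma$. By Theorem~\ref{thm:exact} and~\eqref{eq:target},
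\begin{equation*}
\mu(f')=\mu(G)+\epsilon(G)+\sum_A\mu_p(G_A)=\mu_p(G).\qedhere
\end{equation*}
\end{proof}

Theorems~\ref{thm:exact}, \ref{thm:bound} and~\ref{thm:sharp} together prove Theorem~A. We end the section with two computations; the other entries of Table~\ref{tab:values} are obtained in the same way.

\begin{example}
Let $R$ be a plane branch with semigroup $\lceil a,b\rfloor$, where $a,b\geq2$ are coprime and $p\mid a$. The graph has one rupture vertex, of multiplicity $ab$, with two exceptional chains attached. The chain ending in multiplicity $a$ is the only core, and $\epsilon(G)=0$. Its self-intersections $-c_1,\dots,-c_s$ are given by the Hirzebruch--Jung continued fraction $b/b'=[c_1,\dots,c_s]$, where $0<b'<b$ and $b'\equiv-a\pmod b$. Its fundamental cycle is reduced, so the recursion stops, and
\begin{equation*}
\mu_p(R)=(a-1)(b-1)+1+\sum_{i=1}^s(c_i-2).
\end{equation*}
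For $\lceil p,p+1\rfloor$ this gives $p^2$, while $\mu(R)=p^2-p$.
\end{example}

\begin{example}
Let $R$ have semigroup $\lceil4,6,15\rfloor$, and name the exceptional vertices by their multiplicities. The vertex $12$ is adjacent to $4$, $6$ and $14$, and the vertex $30$ is adjacent to $14$, $15$ and the branch. So $\mu(R)=18$.

For $p=2$ we have $\epsilon(G)=0$, and the only core is $A=\{4,6,12,14\}$. Its self-intersections are $-3,-2,-2,-3$, and $Z_A$ has coefficients $1,1,2,1$. The curve with graph $G_A$ has three branches, and $\mu(G_A)=4$. The central vertex of $G_A$ is wild again, with four tame neighbors, so $\epsilon(G_A)=2$. Hence $\mu_2(R)=18+4+2=24$.
\end{example}

\section{The Equality Case of Deligne's Inequality}\label{sec:tame}

We return to an arbitrary pair $(S,f)$. A good resolution is \emph{minimal} if no nonempty set of its exceptional curves can be contracted to give another good resolution. For a plane curve this is the minimal embedded resolution, except that a smooth curve or a node is blown up once. A \emph{rupture vertex} is a vertex of valency at least three.

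\begin{theorem}\label{thm:tame}
Let $X$ be a minimal good resolution of $(S,f)$, with graph $G$. The following are equivalent:
\begin{enumerate}
\item $\mu(f)=\mu(R)$,
\item $\mu_p(G)=\mu(G)$,
\item every rupture vertex of $G$ is tame,
\item $df/f$ has no zeros as a section of $\Omega_X(\log D)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first item implies the second, since $\mu(f)\geq\mu_p(G)\geq\mu(G)=\mu(R)$.

Assume the second item. Then $\epsilon(G)=0$, and $\mu(G_A)=0$ for every core $A$. If there is a core $A$, then $b_A=1$, and $A$ contracts to a regular point by Lemma~\ref{lem:muG}. The image of its only neighbor $E_v$ has multiplicity $Z_A\cdot E_v=1$ at that point. So contracting $A$ gives a good resolution, contrary to minimality. Thus every wild vertex is a rim vertex. Since $\epsilon(G)=0$, it has two tame neighbors and no wild ones, so it is not a rupture vertex.

Assume the third item. Every connected component of the subgraph of wild vertices contains a rim vertex $v$. As $\tau_v\geq2$ and $d_v\leq2$, this vertex has no wild neighbor. Hence every wild curve $E_v$ meets exactly two other components, both tame. The pullback of $df/f$ to $E_v\cong\mathbb{P}^1$ has exactly two simple poles, so it has no zeros. At the points of $D^{\mathrm{t}}$ the form $df/f$ has a nonzero residue. So $df/f$ vanishes at no closed point of $X$, which gives the fourth item.

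Finally, the fourth item implies that $\mu(f)$ is finite and that the Koszul complex of $df/f$ is exact. Then $\mu(f)=\mu(R)$ by~\eqref{eq:log}.
\end{proof}

\begin{corollary}\label{cor:branch}
Let $f\in k[[x,y]]$ be irreducible, and let $\overline{\beta}_0<\dots<\overline{\beta}_g$ be the minimal generators of its semigroup of values. Then $\mu(f)=2\delta(R)$ if and only if $p\nmid\overline{\beta}_i$ for every $i$.
\end{corollary}

\begin{proof}
Put $e_i=\gcd(\overline{\beta}_0,\dots,\overline{\beta}_i)$ and $n_i=e_{i-1}/e_i$. The minimal embedded resolution has $g$ rupture vertices, of multiplicities $n_1\overline{\beta}_1,\dots,n_g\overline{\beta}_g$. This classical description holds in every characteristic, since the semigroup determines the multiplicity sequence by the same rule~\cite{Cam}. As $\overline{\beta}_0=n_1\cdots n_g$, the product of these multiplicities is $\overline{\beta}_0\overline{\beta}_1\cdots\overline{\beta}_g$. Now apply Theorem~\ref{thm:tame}.
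\end{proof}

\section{Mixed Characteristic}\label{sec:mixed}

In this section $S=k[[x,y]]$, and $\Lambda$ is a complete DVR of any characteristic with uniformizer $\pi$ and residue field $k$. Let $P=\Lambda[[x,y]]$, with maximal ideal $\fM$, so that $P/\langle\pi\rangle=S$. Following Deligne~\cite{Del}, the Milnor number of a lift $F\in P$ of $f$ is
\begin{equation*}
\mu(F)=\length\frac{P}{\langle F,F_x,F_y\rangle}.
\end{equation*}
For $\Lambda=k[[\pi]]$ and $F=f-\pi$ this is $\mu(f)$.

We use the following facts from~\cite[Chapters 8, 11 and 14]{HS} about an ideal $I$ primary to the maximal ideal $\mathfrak{n}$ of a regular local ring. Whether an ideal $J\subset I$ is a reduction of $I$ depends only on its image in $I/\mathfrak{n}I$. It is one if and only if $J$ is $\mathfrak{n}$-primary with $e(J)=e(I)$ (Rees). The multiplicity of a parameter ideal is its colength. In $S$, products of integrally closed ideals are integrally closed (Zariski).

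\begin{lemma}\label{lem:lift}
Let $\fa\subset S$ be an $\fm$-primary ideal, and let $\fA\subset P$ be its preimage. Then $e(\fA)=e(\fa)$.
\end{lemma}

\begin{proof}
The element $\pi$ and lifts of two generators of a minimal reduction of $\fa$ generate a parameter ideal in $\fA$ of colength $e(\fa)$. So $e(\fA)\leq e(\fa)$. For the other inequality we may replace $\fa$ by $\overline{\fa}$.

Let $X\to\Spec S$ be a sequence of blow ups of points such that $\fa\cO_X=\cO_X(-\sum_im_iE_i^*)$, where $m_i\geq0$ and the $E_i^*$ are the total transforms of the exceptional curves. Starting from $\mathbb{A}^2_\Lambda$, lift each center in turn to a section over $\Lambda$ and blow it up. Each step gives a smooth $\Lambda$-scheme. After base change to $P$ we get a scheme $\mathcal{X}$ with special fiber $X$, and an invertible ideal sheaf $\mathcal{L}$ on it which restricts to $\fa\cO_X$.

Put $\fA_n=H^0(\mathcal{X},\mathcal{L}^n)\subset P$. By Proposition~\ref{prop:rational} we have $H^1(X,\fa^n\cO_X)=0$, and so $H^1(\mathcal{X},\mathcal{L}^n)=0$ by Nakayama's lemma. Hence $\fA_n/\pi\fA_n$ maps isomorphically onto $H^0(X,\fa^n\cO_X)=\fa^n\subset S$. In particular $(\fA_n:\pi)=\fA_n$ and $\fA=\fA_1+\langle\pi\rangle$.

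Define $\fB_0=P$ and $\fB_n=\fA_n+\pi\fB_{n-1}$. Then $\fA^n\subset\fB_n$ and $(\fB_n:\pi)=\fB_{n-1}$. Therefore
\begin{equation*}
\length(P/\fA^n)\geq\length(P/\fB_n)=\sum_{j=1}^n\length(S/\fa^j)=e(\fa)\frac{n^3}{6}+O(n^2),
\end{equation*}
which gives $e(\fA)\geq e(\fa)$.
\end{proof}

\begin{theorem}\label{thm:mixed}
Let $f\in S$ be a reduced non-unit, and let $R=S/\langle f\rangle$.
\begin{enumerate}
\item Every lift $F$ of $f$ satisfies $\mu(F)\geq\mu_p(R)$.
\item Some curve equisingular to $R$ has a lift $F$ with $P/\langle F\rangle$ regular and $\mu(F)=\mu_p(R)$.
\item If $F$ lifts $f$ and $P/\langle F\rangle$ is regular, then $\mu(F)=\mu(R)$ if and only if every rupture vertex of the minimal good resolution of $f$ is tame.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $R$ is singular. Then $\fa=\langle f,f_x,f_y\rangle$ is $\fm$-primary, and its preimage is $\fA=\langle\pi,F,F_x,F_y\rangle$ for any lift $F$. Let $u=1+c_1x+c_2y$. Modulo $\fm\fa$, the partial derivatives of $uf$ are $f_x+c_1f$ and $f_y+c_2f$. For general $c_1,c_2\in k$ they generate a reduction of $\fa$, so $\mu(uf)=e(\fa)$. (This observation is due to Hefez, Rodrigues and Salom\~ao~\cite{HRS15}.) Theorem~\ref{thm:bound} and Lemma~\ref{lem:lift} now give
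\begin{equation}\label{eq:chain}
\mu(f)\geq e(\fa)\geq\mu_p(R),\qquad \mu(F)\geq e(\fA)=e(\fa).
\end{equation}
This proves the first item.

For the second item, use Theorem~\ref{thm:sharp} to replace $f$ by an equisingular series with $\mu(f)=\mu_p(R)$. Then $e(\fA)=\mu_p(R)$ by~\eqref{eq:chain}. Take any lift $F$, and put $F'=F+\pi(c_0+c_1x+c_2y)$, where the $c_i\in\Lambda$ have general residues. Then $F'\notin\fM^2$. Modulo $\fM\fA$, the elements $F',F'_x,F'_y$ are $F+c_0\pi$, $F_x+c_1\pi$ and $F_y+c_2\pi$. So they generate a reduction of $\fA$, and $\mu(F')=\mu_p(R)$.

In the third item, ``only if'' follows from the first item and Theorem~\ref{thm:tame}. Conversely, assume that the rupture vertices are tame. By Theorem~\ref{thm:tame} and~\eqref{eq:chain}, we have $\mu(f)=e(\fa)=\mu(R)$. Moreover, on the minimal good resolution $X$, the coefficients of $df$ in a local basis of $\Omega_X(\log D)$ generate the ideal $f\cO_X$. The forms $dx$ and $dy$ lie in $\fm\,\Omega_X(\log D)$, because $\fm\cO_X=\cO_X(-Z)$ is locally generated by a monomial in equations of $D$. From $df=f_x\,dx+f_y\,dy$ we get $f\in\fm\fa\cO_X$, and hence
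\begin{equation*}
f\in\overline{\fm\fa}=\fm\,\overline{\fa}.
\end{equation*}

Let $\fB\subset P$ be the preimage of $\overline{\fa}$, so that $e(\fB)=\mu(R)$ by Lemma~\ref{lem:lift}. We can write $F=F_1+\pi F_2$ with $F_1\in\fM\fB\subset\fM^2$. Since $P/\langle F\rangle$ is regular, $F_2$ is a unit. So the ideals $\langle F,F_x,F_y\rangle$ and $\langle\pi,F_x,F_y\rangle$ have the same image in $\fB/\fM\fB$. The second is a parameter ideal of colength $\mu(f)=e(\fB)$, so it is a reduction of $\fB$. Hence the first is a reduction too, and $\mu(F)=e(\fB)=\mu(R)$.
\end{proof}

\end{document}
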